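\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Log}{Log}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZP}{\mathbb{Z}_p}
\newcommand{\CP}{\mathbb{C}_p}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title[Norm coherent sequences and $C^1(\ZP)^*$]{A short proof that norm coherent sequences in $\ZP$-extensions give $C^1(\ZP)$ functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
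All and Waller proved that the $p$-adic logarithms of a norm coherent sequence in a $\ZP$-extension of a number field form a distribution against which every function in $C^1(\ZP)$ can be integrated. We give a short, self-contained proof. The congruence $X^{p^n}-1\equiv (X-1)^{p^n} \pmod p$ takes the place of Hilbert's Theorem 90, local class field theory, Lubin--Tate theory and Herbrand's theorem. One comparison of consecutive Riemann sums takes the place of Mahler expansions.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $|\cdot|$ be the absolute value of $\CP$ with $|p|=1/p$, and let $\log_p:\CP^\times\to\CP$ be the Iwasawa logarithm. Let $k$ be a number field and $k_\infty=\bigcup k_n$ a $\ZP$-extension of $k$, with $[k_n:k]=p^n$. Put $\Gamma=\Gal(k_\infty/k)$ and $\Gamma_n=\Gal(k_n/k)$, and choose a topological generator $\gamma_0$ of $\Gamma$. Choose also a prime $\mathfrak p$ of $k$ that ramifies in $k_\infty$. It lies over $p$, and its inertia group is $\Gamma^{p^i}$ for some $i\ge 0$. We view $k_\infty$ inside $\CP$ through any embedding that induces $\mathfrak p$.

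Iwasawa \cite{I} obtained $p$-adic $L$-functions from coherent sequences of Stickelberger elements, that is, from bounded distributions on $\Gamma$. All and Waller \cite{AW} found a counterpart for the distributions, unbounded in general, that come from logarithms of norm coherent sequences. We begin by recalling their setting.

A \emph{distribution} $\mu$ on $\Gamma\simeq\ZP$ is a sequence of maps $\mu_n:\ZP/p^n\ZP\to\CP$, $n\ge0$, with
\begin{equation}\label{dist}
\mu_n(a)=\sum_{j=0}^{p-1}\mu_{n+1}(a+jp^n).
\end{equation}
The value $\mu_n(a)$ is the mass $\mu(a+p^n\ZP)$. Distributions form a ring under the convolution $(\mu*\nu)_n(a)=\sum_{b \bmod p^n}\mu_n(b)\nu_n(a-b)$. The $\ZP$-valued ones form a subring $\MM(\Gamma)$, a copy of the Iwasawa algebra $\Lambda$. A norm coherent sequence $(\ell_n)\in\varprojlim k_n^\times$ gives the distribution
\begin{equation}\label{lambda}
\lambda_n(a)=-\log_p\big(\gamma_0^a(\ell_n)\big),
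\end{equation}
and $\KK(\Gamma)$ is the $\MM(\Gamma)$-module that all such distributions generate.

A function $f:\ZP\to\CP$ is \emph{$\mu$-integrable} if the Riemann sums
\[ S_n(f)=\sum_{a=0}^{p^n-1}f(a)\,\mu_n(a) \]
converge. Their limit is then written $\int_{\ZP}f\,\mathrm d\mu$. As usual \cite[\S27]{Sch}, $f$ belongs to $C^1(\ZP)$ if the difference quotient
\[ \Phi f(x,y)=\frac{f(x)-f(y)}{x-y} \]
extends continuously to $\ZP\times\ZP$. In that case $f'(x)=\Phi f(x,x)$ is continuous, and we put $\|f\|_1=\max\{\|f\|_\infty,\|\Phi f\|_\infty\}$. Here is the main theorem of \cite{AW}.

\begin{thmA}
For every $\lambda\in\KK(\Gamma)$, all functions in $C^1(\ZP)$ are $\lambda$-integrable, and $f\mapsto\int_{\ZP}f\,\mathrm d\lambda$ is a continuous linear functional on $C^1(\ZP)$.
\end{thmA}

The prime $p$ is odd in \cite{AW}; the proof below also allows $p=2$. The theorem gives a meaning to the \emph{Fourier transform}
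\[ \widehat\lambda(T)=\sum_{m=0}^\infty\left(\int_{\ZP}\binom xm\,\mathrm d\lambda(x)\right)(T-1)^m, \]
and we shall see that this series converges for $|T-1|<1$.

There is also a twisted version. For it, take $p$ odd, $k/\QQ$ abelian with group $\Delta$ and conductor not divisible by $p^2$, and $k_\infty/k$ cyclotomic. Take an abelian number field $F\subset\CP$ of conductor prime to $p$ with $F\cap k=\QQ$, so that $\Gal(Fk_\infty/F)=\Gamma\times\Delta$. A character $\chi$ of $\Delta$ and a sequence $(\ell_n)\in\varprojlim(Fk_n)^\times$ give the distribution
\[ (\lambda_\chi)_n(a)=-\sum_{\delta\in\Delta}\overline\chi(\delta)\log_p\big(\gamma_0^a\delta(\ell_n)\big). \]
As $(\ell_n)$ varies, these generate an $\MM(\Gamma)$-module $\KK_\chi^F(\Gamma)$.

\begin{thmB}
The conclusion of Theorem A holds for every element of $\KK_\chi^F(\Gamma)$. If $\lambda_\chi$ comes from $(\ell_n)$ and $\psi$ is a character of $\Gamma_n$, then
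\[ \widehat{\lambda_\chi}\big(\overline\psi(\gamma_0)\big)=-\sum_{\sigma\in\Gamma_n\times\Delta}\overline{\chi\psi}(\sigma)\log_p\big(\sigma(\ell_n)\big). \]
\end{thmB}

Both theorems are due to All and Waller, and theirs is the only earlier proof known to us. (We refer throughout to the arXiv version of \cite{AW}.) It has two halves. We keep this division and replace the argument in each half.

The analytic half, which All and Waller take from Barbacioru's dissertation \cite{B}, says that a \emph{Volkenborn distribution} integrates every $C^1$ function. It is proved there by an induction over monomials, a bound for the Riemann sums of $\binom xm$, the description of $C^1(\ZP)$ by Mahler coefficients, and an interchange of limits. In Section \ref{analytic} we make the computation for monomials \cite[Proposition 2.3]{AW} directly for an arbitrary $C^1$ function. What makes this possible is the observation that $p^nS_n(g)\to0$ for every continuous $g$, integrable or not. The induction and the other three steps then drop out.

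The arithmetic half says that the elements of $\KK(\Gamma)$ are Volkenborn. In \cite{AW} one applies Hilbert's Theorem 90, embeds the completion of $k_n$ in a Lubin--Tate extension by local class field theory, and brings the ramification filtration back down with Herbrand's theorem. The estimate that results is of a classical kind. It can also be read off from Tate's study of ramified $\ZP$-extensions \cite[\S3.1]{T} or from Sen's congruences for ramification numbers \cite{Sen}, and the resulting comparison of norms with $p$-th powers underlies the theory of the field of norms \cite{W}. We use none of these results. In Section \ref{arithmetic} the estimate is proved in one paragraph, by iterating the additive operator $\tau-1$ for $\tau$ in the inertia group. That device is borrowed: it is standard for wildly ramified power series in characteristic $p$, see \cite[\S3.2]{RL} and \cite[\S3]{KK}. In characteristic $0$ it leaves an error divisible by $p$, which does no harm here.

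The proof of Theorem A consists of Theorem \ref{integrable}, Lemma \ref{key} and Theorem \ref{module}. From algebraic number theory it needs only the definition of the inertia group and the fact that a ramification index is at most the degree. Section \ref{applications} treats Fourier transforms and Theorem B.

\section{Volkenborn Distributions}\label{analytic}

This section contains the analytic half of the proof. The following notion is Barbacioru's \cite{B}. Its model is $\mu_n(a)=p^{-n}$, which gives Volkenborn's integral \cite{V}. Related conditions were studied by Kim \cite{K}.

\begin{definition}
A distribution $\mu$ is \emph{Volkenborn} if there is a real number $B$ with
\begin{equation}\label{volk}
|p\mu_{n+1}(a)-\mu_n(a)|\le B\qquad(a\in\ZP,\ n\ge0).
\end{equation}
We write $\VV(\Gamma)$ for the $\CP$-vector space of these distributions.
\end{definition}

\begin{theorem}\label{integrable}
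Let $\mu\in\VV(\Gamma)$, and choose $B\ge|\mu_0(0)|$ satisfying \eqref{volk}. For every $f\in C^1(\ZP)$ the sums $S_n(f)$ converge, and $|S_n(f)|\le pB\|f\|_1$ for all $n$.
\end{theorem}

\begin{proof}
Multiplying \eqref{volk} by $|p^n|$ gives
\begin{equation}\label{step}
|p^{n+1}\mu_{n+1}(a)-p^n\mu_n(a)|\le Bp^{-n}.
\end{equation}
By induction $|p^n\mu_n(a)|\le B$, so $|p^nS_n(g)|\le B\|g\|_\infty$ for every continuous $g$. If $g$ is locally constant, then $S_n(g)$ is eventually constant by \eqref{dist}, and so $p^nS_n(g)\to0$. Since a continuous function on $\ZP$ is a uniform limit of locally constant ones,
\begin{equation}\label{null}
p^nS_n(g)\longrightarrow0\qquad\text{for every continuous } g.
\end{equation}

Now let $f\in C^1(\ZP)$. By \eqref{dist},
\begin{equation}\label{diff}
\begin{split}
S_{n+1}(f)-S_n(f)&=\sum_{a=0}^{p^n-1}\sum_{j=0}^{p-1}\big(f(a+jp^n)-f(a)\big)\,\mu_{n+1}(a+jp^n)\\
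&=\sum_{a=0}^{p^n-1}\sum_{j=0}^{p-1}\frac jp\cdot\Phi f(a+jp^n,a)\cdot p^{n+1}\mu_{n+1}(a+jp^n).
\end{split}
\end{equation}
The three factors in the last line are bounded by $p$, $\|f\|_1$ and $B$. Together with $|S_0(f)|\le B\|f\|_1$, this proves the stated bound.

As $n\to\infty$, the second factor is $f'(a)+o(1)$ because $\Phi f$ is uniformly continuous. The third is $p^n\mu_n(a)+o(1)$ by \eqref{step} at $a+jp^n$. Both errors are uniform in $a$ and $j$, so the ultrametric inequality turns \eqref{diff} into
\[ S_{n+1}(f)-S_n(f)=\frac{p-1}2\,p^nS_n(f')+o(1). \]
This tends to $0$ by \eqref{null}. Hence $S_n(f)$ converges in $\CP$.
\end{proof}

\section{The module $\KK(\Gamma)$}\label{arithmetic}

This section contains the arithmetic half. Put $d=[k:\QQ]$ and
\[ \rho=|p|^{1/(dp^{i+1})}, \]
so that $|p|\le\rho<1$. The point of the next lemma is that $\rho$ does not depend on $n$.

\begin{lemma}\label{key}
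If $n\ge i$, $\sigma\in\Gamma^{p^n}$ and $x\in k_{n+1}$, then $|\sigma(x)-x|\le\rho|x|$.
\end{lemma}

\begin{proof}
Write $\sigma=\tau^q$ with $q=p^{n-i}$ and $\tau\in\Gamma^{p^i}$. As $\tau$ lies in the inertia group, it preserves $|\cdot|$ on $k_{n+1}$ and acts trivially on the residue field. For $x\neq0$, the element $u=\tau(x)/x$ has $|u|=1$ and
\[ u\cdot\tau(u)\cdots\tau^{pq-1}(u)=\sigma^p(x)/x=1. \]
Its residue therefore satisfies $\bar u^{pq}=1$, which in characteristic $p$ means $\bar u=1$. The ramification index of $k_{n+1}$ over $\QQ$ is at most $dp^{n+1}$, so $|u-1|\le|p|^{1/(dp^{n+1})}=\rho^{1/q}$. Thus the additive operator $\tau-1$ satisfies
\[ |(\tau-1)x|\le\rho^{1/q}|x|\qquad\text{for all }x\in k_{n+1}. \]
Applying this $q$ times gives $|(\tau-1)^qx|\le\rho|x|$. Finally, $X^q-1=(X-1)^q+pP(X)$ with $P\in\ZZ[X]$, and $|P(\tau)x|\le|x|$. Hence
\[ |\sigma(x)-x|=|(\tau-1)^qx+pP(\tau)x|\le\max\{\rho,|p|\}\,|x|=\rho|x|. \qedhere \]
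\end{proof}

\begin{theorem}\label{module}
$\VV(\Gamma)$ is an $\MM(\Gamma)$-module containing $\KK(\Gamma)$.
\end{theorem}

\begin{proof}
Let $n\ge i$ and $x\in k_{n+1}^\times$, and let $N$ be the norm from $k_{n+1}$ to $k_n$. Since $|1/m|\le m$, the logarithm series is bounded on the disc $|z-1|\le\rho$ by the finite number $B_0=\max_{m\ge1}m\rho^m$. So Lemma \ref{key} gives
\begin{equation}\label{norm}
|\log_pN(x)-p\log_px|=\bigg|\sum_{\sigma\in\Gal(k_{n+1}/k_n)}\log_p\frac{\sigma(x)}x\bigg|\le B_0.
\end{equation}
If $\lambda$ is given by \eqref{lambda} and $x=\gamma_0^a(\ell_{n+1})$, the left side is $|p\lambda_{n+1}(a)-\lambda_n(a)|$. For $n<i$ this quantity takes only finitely many values. Hence the generators of $\KK(\Gamma)$ are Volkenborn.

It remains to treat convolution, which we do as in \cite[Lemma 3.1]{AW}. For $\mu\in\MM(\Gamma)$ and $\nu\in\VV(\Gamma)$, relation \eqref{dist} for $\mu$ gives
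\[ p(\mu*\nu)_{n+1}(a)-(\mu*\nu)_n(a)=\sum_{b\bmod p^{n+1}}\mu_{n+1}(b)\big(p\nu_{n+1}(a-b)-\nu_n(a-b)\big). \]
As $|\mu_{n+1}(b)|\le1$, any bound \eqref{volk} for $\nu$ also holds for $\mu*\nu$.
\end{proof}

Theorems \ref{integrable} and \ref{module} together prove Theorem A.

\begin{remark}
Define $\Log_p$ on $k_n^\times\otimes_\ZZ\ZP$ by $\Log_p(x\otimes c)=c\log_px$. Inequality \eqref{norm} holds for all $x\in k_{n+1}^\times$, so it extends by $\ZP$-linearity to $k_{n+1}^\times\otimes_\ZZ\ZP$. Every $(\mathfrak l_n)\in\varprojlim(k_n^\times\otimes_\ZZ\ZP)$ therefore gives a Volkenborn distribution $\mathfrak L_n(a)=\Log_p(\gamma_0^a(\mathfrak l_n))$, and hence a functional on $C^1(\ZP)$. For $\mu\in\MM(\Gamma)$, acting on $\mathfrak l_n$ by $\sum_{b\bmod p^n}\mu_n(b)\gamma_0^{-b}$ replaces $\mathfrak L$ by $\mu*\mathfrak L$. This is the $\Lambda$-morphism of \cite{AW}.
\end{remark}

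\section{Applications}\label{applications}

We finish by deducing the statements about Fourier transforms made in the introduction.

\begin{corollary}\label{fourier}
Let $\mu\in\VV(\Gamma)$, and let $t\in\CP$ with $|t-1|<1$. Then $\widehat\mu(T)$ converges at $t$, and $\widehat\mu(t)=\int_{\ZP}t^x\,\mathrm d\mu(x)$. If $t^{p^n}=1$, then
\[ \widehat\mu(t)=\sum_{a=0}^{p^n-1}t^a\mu_n(a). \]
\end{corollary}

\begin{proof}
Put $b_m(x)=\binom xm$. For $m\ge1$, Vandermonde's identity gives
\[ \Phi b_m(x,y)=\sum_{j=1}^m\frac1j\binom{x-y-1}{j-1}\binom y{m-j}, \]
so $\|b_m\|_1\le m$. By Theorem \ref{integrable}, $|S_n(b_m)|\le pBm$ for all $n$. The expansion
\[ S_n(t^x)=\sum_{m=0}^\infty S_n(b_m)(t-1)^m \]
therefore converges uniformly in $n$, and we may let $n\to\infty$ term by term. If $t^{p^n}=1$, then $t^x$ depends only on $x$ modulo $p^n$, so $S_r(t^x)=S_n(t^x)$ for all $r\ge n$ by \eqref{dist}.
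\end{proof}

\begin{proof}[Proof of Theorem B]
Every prime over $p$ ramifies in the cyclotomic $\ZP$-extension $Fk_\infty/Fk$, so Theorem \ref{module} applies to this extension. For each $\delta\in\Delta$ the sequence $(\delta(\ell_n))$ is norm coherent, because $\delta$ commutes with $\Gamma$. The distribution $\lambda_\chi$ is a $\CP$-linear combination of the distributions \eqref{lambda} attached to these sequences. Theorem \ref{module} now gives $\KK_\chi^F(\Gamma)\subseteq\VV(\Gamma)$, and the first assertion follows from Theorem \ref{integrable}. The formula is Corollary \ref{fourier} with $\mu=\lambda_\chi$ and $t=\overline\psi(\gamma_0)$.
\end{proof}

\begin{remark}
In \cite{AW}, a $C^1$ function enters as a series $f=\sum a_mb_m$ with $m|a_m|\to0$. Since $\|b_m\|_1\le m$ for $m\ge1$, the series $\sum a_m\Phi b_m$ then converges uniformly to a continuous extension of $\Phi f$. So every function treated there is $C^1$ in the sense used here.
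\end{remark}

\end{document}
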